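\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introth}{Theorem}
\newtheorem{introcor}[introth]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdfn}[introth]{Definition}
\newtheorem{introex}[introth]{Example}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}
\title[Fixed points and hyperbolic monopoles]{Fixed points on hyperk\"ahler manifolds, hyperbolic monopoles and Coble surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

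\begin{abstract}
At an isolated fixed point of a finite symplectic group on a compact hyperk\"ahler manifold, or at a node of a $K3$ surface, the Ricci-flat metrics define a bundle of compact Lie algebras over the Grassmannian of periods.
Its natural connection and the values of the harmonic $2$-forms at the point satisfy a system of Bogomolny equations, which restricts to the monopole equation on hyperbolic $3$-spaces.
The action of automorphisms on the exceptional curve of a node is a holonomy of this system.
This applies to Coble's homomorphism from the automorphism group of a Coble surface to $\mathrm{PGL}_2(\C)$.
Coble's conjecture that this homomorphism is injective is not settled.
\end{abstract}
\maketitle

A finite group of automorphisms acts faithfully and unitarily on the tangent space at a fixed point.
This is a basic tool in the classification of symplectic actions on $K3$ surfaces by Mukai \cite{M} and of Mathieu actions on Enriques surfaces by Mukai and Ohashi \cite{MO}.
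The list of all finite groups acting on complex $K3$ and Enriques surfaces has since been obtained by Brandhorst and Hofmann \cite{BH}.

For an infinite group the action at a fixed point is much less understood.
The classical case is that of a \emph{Coble surface} $S$, the blow-up of $\PP^2$ at the ten nodes of a rational sextic, which is a degeneration of Enriques surfaces.
For general $S$ the group $\Aut(S)$ is the level $2$ congruence subgroup of the Weyl group of $T_{2,3,7}$ (\cite{C19,CD}).
It preserves the proper transform $C\simeq\PP^1$ of the sextic, which gives a homomorphism
\begin{equation}\tag{$\ast$}
\rho\colon \Aut(S)\longrightarrow \Aut(C)\simeq \mathrm{PGL}_2(\C).
\end{equation}
The double cover of $S$ branched along $C$ is a $K3$ surface.
Its ramification curve contracts to a node, and $\rho$ is the action on the tangent directions at this node.
Coble \cite{C39} expected $\rho$ to be injective for general $S$.
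The problem is open; see Pieroni \cite{P}.

Our original aim was to decide this question, and we have not succeeded.
What we prove is that actions such as $(\ast)$ are governed by a gauge-theoretic equation.
An infinite group preserves no Ricci-flat K\"ahler metric, but it preserves the family of all of them, and we find differential equations satisfied by this family at the fixed point.

Throughout, $X$ is one of the following orbifolds, of real dimension $4m$:
\begin{enumerate}
\item[(a)] a $K3$ surface with rational double points;
\item[(b)] the quotient of a compact irreducible hyperk\"ahler manifold by a finite group of symplectic automorphisms.
\end{enumerate}
We fix a point $p\in X$ whose local group has no nonzero invariant vector in the tangent space $T$ of a uniformizing chart.
Thus $p$ is a singular point in case (a), and comes from an isolated fixed point of a subgroup in case (b).

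The space $W=H^2(X,\R)$ carries the cup product or the Beauville--Bogomolov form, of signature $(3,n)$.
The K\"ahler classes of a hyperk\"ahler structure span an oriented positive $3$-plane $P\subset W$, its \emph{period}.
We scale the metric so that these classes have square $1$.
By the local Torelli theorem and Yau's theorem (\cite{B,KT}), every such structure belongs to a smooth family $(g_P)_{P\in B}$, where $B$ is open in the Grassmannian of oriented positive $3$-planes and $g_P$ has period $P$.

\begin{introdfn}\label{higgs}
Let $E$ be the bundle over $B$ whose fiber at $P$ is the Lie algebra $\mathfrak{sp}(m)$ of $g_P$-skew endomorphisms of $T$ commuting with the three complex structures.
For $a\in P^\perp$ let $\eta_a$ be the $g_P$-harmonic form of class $a$.
The \emph{Higgs field} $\Phi\colon P^\perp\to E$ is defined by
\[
\eta_a(\xi,\xi')=2\,g_P(\Phi_a\xi,\xi')\qquad(\xi,\xi'\in T).
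\]
\end{introdfn}

The bundle $E$ has a canonical connection $\nabla$ (Definition~\ref{nabla}), whose curvature we write as $\ad F$.
The bundle $P^\perp$ has the connection given by orthogonal projection in $W$.
For an oriented orthonormal basis $x_1,x_2,x_3$ of $P$ and $a\in P^\perp$, let $v_{ia}\in T_PB=\Hom(P,P^\perp)$ be the vector $x_j\mapsto\delta_{ij}a$.
We write $\nabla_{ia}$ for the derivative along it.

\begin{introth}\label{main}
For all $a,b\in P^\perp$ and $i,j\in\{1,2,3\}$ we have
\begin{align*}
F(v_{ia},v_{jb})&=\delta_{ij}[\Phi_a,\Phi_b]-\sum_{k}\epsilon_{ijk}(\nabla_{ka}\Phi)_b,\\
(\nabla_{ia}\Phi)_b&=(\nabla_{ib}\Phi)_a.
\end{align*}
\end{introth}

Let $L\subset W$ be a subspace of signature $(3,1)$.
The positive $3$-planes in $L$ form a hyperbolic $3$-space $\HH_L$.
Let $a\in L\cap P^\perp$ be a normal vector of square $-1$, chosen continuously.
We put $\varphi=\Phi_a$ and orient $\HH_L$ by $v_{1a},v_{2a},v_{3a}$.

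\begin{introcor}\label{monopole}
$(1)$ On $B\cap\HH_L$ the pair $(\nabla,\varphi)$ is a hyperbolic monopole, that is,
\[F=-*\nabla\varphi .\]
In particular $|\eta_a(p)|^2$ is a subharmonic function of the period.

$(2)$ If $n>m(2m+1)$ and $\Phi\ne0$ at $P$, then monopoles with $F\neq0$ occur in every neighborhood of $P$.
\end{introcor}

Now let $X$ be a $K3$ surface with a node $p$, with a fixed complex structure.
The exceptional curve over $p$ is $C=\PP(T)$.
Let $\mathcal K$ be the set of K\"ahler classes of square $1$, an open subset of a hyperbolic space.
The Ricci-flat metric of class $\kappa\in\mathcal K$ gives a round metric on $C$, that is, a point $h(\kappa)$ of $\HH^3=\mathrm{PGL}_2(\C)/\mathrm{PU}(2)$.
The tangent space of $\mathcal K$ is $P^\perp$, so $\Phi$ is an $E$-valued $1$-form on $\mathcal K$.

\begin{introth}\label{holonomy}
$(1)$ The connection $\nabla+\ii\ad\Phi$ on $E\otimes\C$ is flat over $\mathcal K$, and its space of parallel sections is $H^0(C,T_C)$.
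This identification is equivariant for the automorphisms of $X$ fixing $p$.

$(2)$ The map $h\colon\mathcal K\to\HH^3$ is equivariant, and $|dh(a)|=|\eta_a(p)|$.

$(3)$ Let $f$ be an automorphism fixing $p$, and let $\mu$ be the multiplier of $f|_C$ at a fixed point.
For every path $\kappa(s)$ in $\mathcal K$ from a class to its image under $f$,
\[
\bigl|\log|\mu|\bigr|\le\int|\eta_{\dot\kappa(s)}(p)|\,ds .
\]
\end{introth}

\begin{introcor}\label{coble}
Let $S$ be a Coble surface without $(-2)$-curves, and let $\HH^9$ be the hyperbolic space of the lattice $K_S^\perp$.
Then $(\ast)$ is the holonomy of the flat connection $\nabla+\ii\ad\Phi$ on the orbifold $\HH^9/\Aut(S)$.
\end{introcor}

\begin{introex}\label{kummer}
Let $X=A/\{\pm1\}$ for a complex $2$-torus $A$.
Then $n=3$, the harmonic forms are constant, and $\Phi$ is a parallel isomorphism.
Theorem~\ref{main} reduces to the curvature formula of $P^\perp$, and $h$ is an isometry.
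A linear automorphism with eigenvalues $\alpha^{\pm1}$, $|\alpha|>1$, has $\mu=\alpha^{\pm2}$ and entropy $\log|\alpha|^2$.
Hence equality holds in Theorem~\ref{holonomy}\,(3) along its axis.
\end{introex}

Several ideas come from earlier work.
The derivation of the monopole equation from a flat partial connection on a twistor space is due to Hitchin \cite{H} and, in the hyperbolic case, to Atiyah \cite{A}.
Generalized Bogomolny equations on the flat space $\R^3\otimes\R^n$ were studied by Pedersen and Poon \cite{PP}.
For smooth $K3$ surfaces the connection of Lemma~\ref{harmonic} appears in Donaldson's work on co-associative fibrations \cite{D}.
Filip and Tosatti \cite{FT} used Ricci-flat metrics along the axis of an automorphism.
We have not found in the literature the finite-dimensional system at a fixed point, or its relation with $(\ast)$.

Section~\ref{linear} collects some linear algebra.
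The connection is constructed in Section~\ref{connection}.
Theorem~\ref{main} and Corollary~\ref{monopole} are proved in Section~\ref{proofs}, and the statements on automorphisms in Section~\ref{automorphisms}.

\medskip
\noindent{\bf Notation and conventions.}

Tensor fields on $X$ are smooth in the orbifold sense.
By the assumption on $p$, every vector field vanishes at $p$.

A hyperk\"ahler triple is written $\omega_i(\xi,\xi')=g(I_i\xi,\xi')$ with $I_1I_2=I_3$.
Types of forms and vectors refer to $I_1$ unless stated otherwise, and $\Omega=\omega_2+\ii\omega_3$ is the holomorphic symplectic form.

We use the standard facts that $H^{1,0}(X)=H^{0,1}(X)=0$ and that $H^{1,1}(X)$ is the orthogonal complement of $[\omega_2]$ and $[\omega_3]$.
Hence $\eta_a$, for $a\in P^\perp$, has type $(1,1)$ for each $I_i$, and $\Phi_a$ does belong to $E$.
When $m=1$, the pointwise norm of $2$-forms is normalized by $|\omega_i|=1$.

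\section{Variations of a hyperk\"ahler triple}\label{linear}

The hyperk\"ahler triples on a real vector space $U$ of dimension $4m$ form one orbit of $\mathrm{GL}(U)$.
For $M\in\End(U)$ and a $2$-form $\alpha$ put
\[(M\cdot\alpha)(\xi,\xi')=\alpha(M\xi,\xi')+\alpha(\xi,M\xi').\]
We call a triple of $2$-forms \emph{admissible} if it is tangent to the orbit, that is, equal to $(M\cdot\omega_i)_i$ for some $M$.
For example, $(\sum_jc_{ij}\omega_j)_i$ is admissible for every skew matrix $(c_{ij})$.

\begin{lem}\label{algebra}
$(1)$ Let $A_1,A_2,A_3$ be skew endomorphisms commuting with all $I_i$, and put $M=-\sum_iI_iA_i$.
Then $(M\cdot\omega_j)(\xi,\xi')=2g(A_j\xi,\xi')$.

$(2)$ If $(\beta,0,0)$ is admissible, then $\beta$ is primitive of type $(1,1)$.

$(3)$ On $U\otimes\C$, the kernel and the image of $I_2+\ii I_3$ are both $U^{0,1}$.
In particular $U^{0,1}$ is the kernel of $\Omega$.
\end{lem}

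\begin{proof}
(1) Since $M$ is symmetric, the left-hand side is $g((I_jM+MI_j)\xi,\xi')$.
Now use $I_iI_j+I_jI_i=-2\delta_{ij}$.

(2) An endomorphism $M$ with $M\cdot\Omega=0$ is $I_1$-linear and has trace zero.
Hence $M\cdot\omega_1$ has type $(1,1)$ and $(M\cdot\omega_1)\wedge\omega_1^{2m-1}=0$.

(3) We have $I_2+\ii I_3=I_2(1-\ii I_1)$.
This is $0$ on $U^{0,1}$ and $2I_2$ on $U^{1,0}$, and $I_2$ interchanges these two subspaces.
\end{proof}

\section{The harmonic connection}\label{connection}

In this section $B$ may be any manifold parametrizing a smooth family of normalized hyperk\"ahler structures on $X$.
Let $\widetilde B\to B$ be the bundle of oriented orthonormal bases $(x_1,x_2,x_3)$ of the period $P$.
Each point of $\widetilde B$ determines a triple $(\omega_i)$ with $[\omega_i]=x_i$.
For a tangent vector $u$ of $\widetilde B$ we write
\begin{equation}\label{frame}
dx_i(u)=\theta_i(u)+\sum_jc_{ij}(u)\,x_j,\qquad\theta_i(u)\in P^\perp .
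\end{equation}
The matrix $(c_{ij})$ is skew.

\begin{lem}\label{harmonic}
There is a unique vector field $V_u$ on $X$ such that the three forms $\partial_u\omega_i+\Lie_{V_u}\omega_i$ are harmonic.
It depends smoothly and linearly on $u$, and only on the image of $u$ in $TB$.
\end{lem}

\begin{proof}
The harmonic form of class $dx_i(u)$ is
\[\gamma_i=\eta_{\theta_i(u)}+\sum_jc_{ij}(u)\,\omega_j .\]
The triple $(\gamma_i)$ is pointwise admissible by Lemma~\ref{algebra}\,(1).
Hence the forms $\beta_i=\partial_u\omega_i-\gamma_i$ are exact and form an admissible triple.

Since $\beta_2+\ii\beta_3$ is pointwise of the form $M\cdot\Omega$, it has no $(0,2)$-component.
Write it as $d\alpha$.
Then $\alpha^{0,1}$ is $\bar\partial$-closed, and so it is $\bar\partial$-exact because $H^{0,1}(X)=0$.
Subtracting the differential of a function, we may assume that $\alpha$ has type $(1,0)$.
There is a real vector field $V$ with $\iota_V\Omega=-\alpha$.

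The triple $(\beta_i+\Lie_V\omega_i)$ is then exact, admissible and of the form $(\beta,0,0)$.
By Lemma~\ref{algebra}\,(2), $\beta$ is a closed primitive $(1,1)$-form.
Such a form is harmonic, so $\beta=0$.
This proves existence.

If $\Lie_V\Omega=0$, then $\iota_V\Omega$ is a holomorphic $1$-form and so vanishes.
For real $V$ this gives $V=0$, which proves uniqueness and hence linearity.
Smoothness follows by using Green operators in the construction.
Finally, a change of basis of $P$ depending on the parameter replaces the three forms by constant linear combinations of them and of the $\omega_j$.
So the condition on $V_u$ depends only on the image of $u$ in $TB$.
\end{proof}

We put $D_u=\partial_u+\Lie_{V_u}$, an operator on families of tensor fields on $X$.
By construction
\begin{equation}\label{Domega}
D_u\omega_i=\eta_{\theta_i(u)}+\sum_jc_{ij}(u)\,\omega_j .
\end{equation}
For vector fields $u,u'$ on the parameter space we have
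\begin{equation}\label{R}
[D_u,D_{u'}]-D_{[u,u']}=\Lie_{R(u,u')},
\end{equation}
where $R(u,u')=\partial_uV_{u'}-\partial_{u'}V_u+[V_u,V_{u'}]-V_{[u,u']}$ is a vector field on $X$.

Since $V_u$ vanishes at $p$, the value of $\Lie_{V_u}\xi$ at $p$ depends only on $\xi(p)$, for every vector field $\xi$ on the uniformizing chart.
Hence $D$ induces a linear connection on the trivial bundle with fiber $T$, which we denote by the same letter.
It does not preserve the metric, and we correct it as follows.

\begin{dfn}\label{nabla}
We define a connection on $T$ by
\[\nabla_u=D_u-\sum_iI_i\,\Phi_{\theta_i(u)} .\]
The sum does not depend on the basis of $P$, so $\nabla$ is defined over $B$.
\end{dfn}

By \eqref{Domega} and Lemma~\ref{algebra}\,(1) we have $\nabla_u\omega_i=\sum_jc_{ij}(u)\omega_j$ at $p$.
Hence parallel transport carries the hyperk\"ahler triple on $T$ to the hyperk\"ahler triple, up to a rotation.
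Therefore $\nabla$ induces a connection on $E$ compatible with the bracket.
As $\mathfrak{sp}(m)$ is semisimple, its curvature is $\ad F$ for a unique $E$-valued $2$-form $F$.
By the uniqueness in Lemma~\ref{harmonic}, the construction commutes with pull-backs and with isomorphisms of families.

\section{Proof of the main theorem}\label{proofs}

From now on $B$ is open in the Grassmannian.
We work on $\widetilde B$ and extend all operators $\C$-linearly to complex tangent vectors.
Put
\[
\mathcal D=\{u\in T\widetilde B\otimes\C\mid dx_2(u)+\ii dx_3(u)=0\}.
\]
This distribution has constant rank, since $\mathrm O(W)$ acts transitively on positive orthonormal triples.
It is involutive, being the kernel of the differential of a vector-valued function.

\subsection{A flat partial connection}
The essential point is the following.

\begin{prop}\label{flat}
The curvature of the connection
\[\nabla^c=\nabla+\ii\ad\Phi_{\theta_1}\]
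on the pull-back of $E\otimes\C$ vanishes on every pair of vectors in $\mathcal D$.
\end{prop}

\begin{proof}
For $u\in\mathcal D$, the form $D_u\Omega$ is harmonic and has class zero.
Hence $D_u\Omega=0$ on $X$.
In particular $D_u$ preserves $T^{0,1}=\ker\Omega_p$.
So $D$ induces a partial connection along $\mathcal D$ on
\[Q=(T\otimes\C)/T^{0,1}.\]

We claim that it is flat.
Let $u,u'$ be sections of $\mathcal D$ and put $R=R(u,u')$.
By \eqref{R} and involutivity, $\Lie_R\Omega=0$.
Thus $\iota_R\Omega$ is a closed form of type $(1,0)$.
It is holomorphic, and therefore zero.
This means that the complex vector field $R$ has type $(0,1)$ everywhere.
As $R$ vanishes at $p$, its derivative at $p$ takes values in $T^{0,1}$.
By \eqref{R}, the curvature of $D$ on $T\otimes\C$ is minus this derivative.
So it induces zero on $Q$, as claimed.

It remains to identify this partial connection.
For $u\in\mathcal D$ we have $\theta_3(u)=\ii\theta_2(u)$, and so
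\[
D_u=\nabla_u+I_1\Phi_{\theta_1(u)}+(I_2+\ii I_3)\,\Phi_{\theta_2(u)} .
\]
The last term induces zero on $Q$ by Lemma~\ref{algebra}\,(3), and $I_1$ acts on $Q$ as $\sqrt{-1}$.
The algebra $E\otimes\C$ acts faithfully on $Q$.
Hence the flat partial connection of $\End(Q)$ preserves $E\otimes\C$ and coincides there with $\nabla^c$.
\end{proof}

\subsection{The Bogomolny equations}
We lift the vectors $v_{ia}$ to $\widetilde B$ horizontally, that is, so that all the forms $c_{jk}$ vanish on them.

\begin{proof}[Proof of Theorem~\ref{main}]
Differentiating \eqref{frame} and projecting to $P^\perp$, we get
\[d^\nabla\theta_1=\sum_jc_{1j}\wedge\theta_j .\]
This vanishes on pairs of horizontal vectors.
Hence, for horizontal $u,u'\in\mathcal D$, Proposition~\ref{flat} reads
\begin{equation}\label{curv}
F(u,u')+\ii\bigl((\nabla_u\Phi)_{\theta_1(u')}-(\nabla_{u'}\Phi)_{\theta_1(u)}\bigr)
=[\Phi_{\theta_1(u)},\Phi_{\theta_1(u')}].
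\end{equation}

The vectors $v_{1a}$ and $v_{2b}+\ii v_{3b}$ belong to $\mathcal D$, and $\theta_1$ takes the values $a$ and $0$ on them.
For $(u,u')=(v_{1a},v_{1b})$, the real and imaginary parts of \eqref{curv} are
\[
F(v_{1a},v_{1b})=[\Phi_a,\Phi_b],\qquad(\nabla_{1a}\Phi)_b=(\nabla_{1b}\Phi)_a .
\]
For $(u,u')=(v_{1a},\,v_{2b}+\ii v_{3b})$, the real part is
\[
F(v_{1a},v_{2b})=-(\nabla_{3b}\Phi)_a .
\]
These identities hold for every oriented orthonormal basis of $P$.
Permuting the basis cyclically and using the skew-symmetry of $F$, we obtain all the equations of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{monopole}]
(1) The vectors $v_{1a},v_{2a},v_{3a}$ form an orthonormal basis of the tangent space of $\HH_L$.
The derivative of $a$ along $\HH_L$ lies in $L\cap a^\perp=P$, so $a$ is a parallel section of $P^\perp$.
Thus $\nabla\varphi=(\nabla\Phi)_a$, and Theorem~\ref{main} with $b=a$ gives $F=-*\nabla\varphi$.
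The Bianchi identity then gives $\nabla^*\nabla\varphi=0$.
Hence $\operatorname{div}\operatorname{grad}|\varphi|^2=2|\nabla\varphi|^2\ge0$.

(2) Suppose that all these monopoles are flat in a connected neighborhood of $P$.
Then $(\nabla_{ka}\Phi)_a=0$ for all $k$ and $a$.
Since $(\nabla_{ka}\Phi)_b$ is symmetric in $a$ and $b$, we get $\nabla\Phi=0$.
So $\ker\Phi$ is a parallel subbundle of $P^\perp$, and it is nonzero because $n>\dim\mathfrak{sp}(m)$.
The curvature operators of $P^\perp$ span $\mathfrak{so}(n)$, which acts irreducibly.
Therefore $\Phi=0$, a contradiction.
\end{proof}

\section{Automorphisms at a node}\label{automorphisms}

Let $p$ be a node of a $K3$ surface $X$.
We fix a holomorphic $2$-form $\Omega$ whose real and imaginary parts have square $1$.
For $\kappa\in\mathcal K$ let $\omega_\kappa$ be the Ricci-flat form of class $\kappa$, with metric $g_\kappa$.
The triples $(\omega_\kappa,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ form a family as in Section~\ref{connection}.
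Here $T$ is a fixed complex plane, and $E_\kappa=\mathfrak{su}(T,g_\kappa)$ is a varying real form of
\[\mathfrak{sl}(T)=H^0(C,T_C).\]

\begin{proof}[Proof of Theorem~\ref{holonomy}]
(1) Let $a$ be a tangent vector of $\mathcal K$.
The form $\partial_a\omega_\kappa$ is closed, and it is primitive of type $(1,1)$ by Lemma~\ref{algebra}\,(2).
Hence it equals $\eta_a$, and $V_a=0$.
So $D$ is the trivial connection on $T$, and Definition~\ref{nabla} becomes
\[\partial_a=\nabla_a+\ii\Phi_a .\]
Thus $\nabla+\ii\ad\Phi$ is the trivial connection on $\mathfrak{sl}(T)$.

An automorphism $f$ is an isometry from $g_\kappa$ to $g_{f_*\kappa}$, by the uniqueness of Ricci-flat metrics.
If it fixes $p$, its derivative on $T$ is defined up to sign.
Conjugation by this derivative is at once the action of $f$ on $E$ and its action on $H^0(C,T_C)$.

(2) The same remark shows that $h$ is equivariant.
The derivative of the Hermitian metric on $T$ in the direction $a$ is the Hermitian endomorphism $-2\ii\Phi_a$, whose eigenvalues are $\pm|\eta_a(p)|$.
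The path of metrics $\operatorname{diag}(e^s,e^{-s})$ has unit speed in $\HH^3$.
Hence $|dh(a)|=|\eta_a(p)|$.

(3) A M\"obius transformation with multiplier $\mu$ moves every point of $\HH^3$ by at least $\bigl|\log|\mu|\bigr|$.
Apply this to the initial point of the path $h(\kappa(s))$ and use (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coble}]
We have $K_S^2=-1$, and $C$ is the unique member of $|-2K_S|$.
Let $X$ be the nodal $K3$ surface obtained from the double cover branched along $C$ by contracting the ramification curve.
Every automorphism of $S$ lifts to $X$, and both lifts act on the exceptional curve by $\rho$.
By Theorem~\ref{holonomy}\,(1), it suffices to show that the positive cone of $K_S^\perp\otimes\R$ pulls back into the K\"ahler cone of $X$.

Let $Z\ne C$ be an irreducible curve on $S$, and put $d=-(K_S.Z)=(C.Z)/2\ge0$.
The orthogonal projection of $Z$ to $K_S^\perp$ is the nonzero effective class
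\[Z'=Z+\tfrac d2\,C,\qquad (Z'^2)=(Z^2)+d^2 .\]
If $d\ge1$, then $(Z^2)\ge d-2$ by adjunction.
If $d=0$, then $(Z^2)\ge0$ because $S$ has no $(-2)$-curves.
In both cases $(Z'^2)\geq0$.

Hence every class $\kappa$ in the positive cone of $K_S^\perp\otimes\R$ satisfies $(\kappa.Z)=(\kappa.Z')>0$.
If $\kappa$ is rational, it defines an ample class on $X$ by Nakai's criterion.
The remaining classes are K\"ahler by convexity.
\end{proof}

\begin{rmk}
The flat connection acquires poles where the node degenerates.
Consider the family $xy=z^2(z-s)$, in which a node becomes a singularity of type $A_2$ at $s=0$.
Its two small modifications have the charts
\[
x'y=z^2,\quad x=x'(z-s),\qquad\text{and}\qquad xy'=z^2,\quad y=y'(z-s).
\]
Each is a family of nodes.
The exceptional curves have coordinates $u_+=x'/z$ and $u_-=x/z$, and for $s\neq0$ they are identified by $u_-=-s\,u_+$.
This is an elementary Hecke modification, which is the form of the scattering map past a Dirac monopole (cf.\ \cite{CH}).
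We do not prove here that $(\nabla,\varphi)$ has Dirac asymptotics at such periods.
\end{rmk}

\end{document}
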